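\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\hC}{\hat{\mathcal C}}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\im}{Im}

\title{A short construction of quasiconformal\\ embeddings of Y-pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Buser, Makover, Muetzel and Silhol proved that a Y-piece with a boundary geodesic of length $\epsilon\le\frac12$ embeds into a Y-piece with a cusp, with prescribed boundary values and dilatation at most $1+2\epsilon^2$. We give a short proof, with the bound $1+\epsilon^2$. In suitable coordinates the embedding is the identity plus a small Lipschitz function.
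\end{abstract}

\section{Introduction}

A hyperbolic surface with a short closed geodesic is close to the surface in which that geodesic has been pinched to a pair of cusps. To make this quantitative one cuts both surfaces into \textit{Y-pieces}, or \textit{pairs of pants}, and compares these by explicit mappings. Colbois and Courtois \cite{cc} did so in their work on small eigenvalues, and Bishop \cite{bi} constructed quasiconformal mappings of Y-pieces whose Beltrami coefficients decay exponentially. Buser, Makover, Muetzel and Silhol \cite{bmms1} showed that if one asks only for an embedding, the dilatation can be made $1+O(\epsilon^2)$, where $\epsilon$ is the pinched length, uniformly in the other two lengths. Their theorem has since been applied to Jacobians \cite{bmms2}, to Teichm\"uller spaces \cite{jlp} and to the spectrum of surfaces with many cusps \cite{ht}.

The proof in \cite{bmms1}, the only one we know of, divides half of the Y-piece, a right-angled hexagon, along a curve parallel to the short side. The lower part is compressed along the opposite side and the upper part is mapped conformally. Three correcting maps then make the parts fit each other and the target. Most of the work goes into controlling the height, slope and speed of the image of the dividing curve.

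In this paper we give a proof in which no curve has to be tracked (\textbf{Theorem~\ref{thm:main}}). From \cite{bmms1} we keep the reduction to a hexagon, the conformal coordinate at the short side, and the idea of sliding the lower part along the opposite side. There are two new steps. First, we write the sliding map by means of a family of isometries \eqref{eq:g} whose derivatives have a simple closed form. No side length of the hexagon has to be computed, and one short estimate shows that the map differs from the identity by a small Lipschitz function. Second, we let this difference decrease linearly to zero towards the short side. This takes the place of all three corrections. Changing the second step also gives the refined form of the theorem in \cite{bmms1} (\textbf{Theorem~\ref{thm:refined}}).

\section{Notation and results}\label{sec:results}

We follow the notation of \cite{bmms1}. Thus $Y_{l_1,l_2,l_3}$ is the hyperbolic surface of signature $(0,3)$ with boundary geodesics $\gamma_j$ of lengths $l_j$, where $l_j=0$ stands for a cusp. Three \textit{seams}, the simple geodesics that join the ends in pairs and meet the boundary orthogonally, cut it into two right-angled hexagons. These are mirror images, with alternate sides of lengths $l_j/2$; a side of length $0$ is an ideal vertex (\cite{bu}, Chapters 3 and 4). Removing from $Y_{l_1,l_2,0}$ the part of the third cusp beyond the horocycle of length $r<2$ leaves a surface $Y^{r}_{l_1,l_2}$.

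A boundary geodesic at the $j$-th end, or an equidistant curve or horocycle around that end, has a \textit{standard parametrization} on $[0,1]$. It has constant speed and the positive boundary orientation, and it starts on the seam that comes from the $(j-1)$-th end (indices mod $3$). A homeomorphism is \textit{boundary coherent} if it carries the standard parametrization of each boundary curve to that of the corresponding curve.

\begin{thm}\label{thm:main}
Let $l_1,l_2\ge0$, $0<\epsilon\le\frac12$ and $\epsilon^*=\frac2\pi\epsilon$. There is a boundary coherent quasiconformal homeomorphism
\[
\phi:Y_{l_1,l_2,\epsilon}\to Y^{\epsilon^*}_{l_1,l_2}
\]
whose dilatation satisfies $q_\phi\le1+\epsilon^2$.
\end{thm}

This is Theorem 2.1 of \cite{bmms1}, with $1+\epsilon^2$ in place of $1+2\epsilon^2$. The same gain carries over to Corollary 2.2 of that paper.

\begin{cor}\label{cor:two}
Let $l_1\ge0$ and $0<\epsilon_2,\epsilon_3\le\frac12$. There is a boundary coherent quasiconformal homeomorphism, with dilatation at most $(1+\epsilon_2^2)(1+\epsilon_3^2)$, from $Y_{l_1,\epsilon_2,\epsilon_3}$ onto $Y_{l_1,0,0}$ truncated along the horocycles of lengths $\frac2\pi\epsilon_2$ and $\frac2\pi\epsilon_3$.
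\end{cor}

We construct $\phi$ in Section~\ref{sec:proof} and prove the one estimate it needs in Section~\ref{sec:estimate}. The corollary and the refinement are in Section~\ref{sec:remarks}, which the proof of the theorem does not use.

Throughout we write $z=x+iy$ and
\[
h=\tfrac12\epsilon\le\tfrac14,\qquad b=0.51\,h^2 .
\]
Lipschitz constants are Euclidean unless stated otherwise. The power series of $\cosh$ gives
\begin{equation}\label{eq:cosh}
|\cosh\zeta-1|\le\frac{|\zeta|^2/2}{1-|\zeta|^2/12}\le0.51\,|\zeta|^2\qquad(\zeta\in\C,\ |\zeta|^2\le\tfrac18).
\end{equation}
In particular $\cosh h\le1+b$ and $\cos h\ge1-b$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\textit{The hexagon.} Let $\Hy$ be the upper half plane with the metric $|dz|/y$, and let $\Sigma$ be the strip $0<y<\pi$ with the metric $|dz|/\sin y$. The maps $e^z$ and $\tanh\frac z2$ are isometries $\Sigma\to\Hy$. The vertical lines of $\Sigma$ are geodesics, and so is the midline $y=\frac\pi2$, on which $x$ is arc length. The geodesic with real endpoints $p\pm r$ has the equation $\cosh r\cos y=\cosh(x-p)$. For $r\le h$ it lies in $\{y\le r\}$, because $\cosh r\cos r\le1$.

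Let $\cH$ be one of the hexagons of $Y_{l_1,l_2,\epsilon}$, with consecutive sides $\alpha_1,c,\alpha_2,d_2,\alpha_3,d_1$, where $\alpha_j$ is half of $\gamma_j$. Place it in $\Sigma$ below the midline, with $\alpha_3$ on the midline (\textit{Figure~\ref{fig}}). Then $d_1,d_2$ lie on vertical lines $x=x_1$, $x=x_2$, with $x_2-x_1=h$. We include the ideal vertices in $\cH$, so that it is a closed Jordan domain in $\C$. Put
\[
R=[x_1,x_2]\times[0,\tfrac\pi2]\supset\cH,\qquad Q=[x_1,x_2]\times[0,h].
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[thick,fill=gray!15] (-1.5,5.3) -- (-1.5,1.118) arc (90:41.8:1.118)
  arc (131.8:66.4:1) arc (156.4:90:2.291) -- (2.5,5.3) -- cycle;
\draw (-2.2,0) -- (3.2,0);
\draw[dotted] (-1,0) arc (180:0:1);
\draw[dotted] (-1.5,0) -- (-1.5,1.118);
\draw[dotted] (2.5,0) -- (2.5,2.291);
\draw[dashed] (-1.5,4) -- (2.5,4);
\node[below] at (-1.65,0) {$x_1$};
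\node[below] at (-0.9,0.08) {$-a$};
\node[below] at (1,0) {$a$};
\node[below] at (2.5,0) {$x_2$};
\node[above] at (-1.05,1.05) {$\alpha_1$};
\node[above] at (-0.1,1) {$c$};
\node[above] at (1.1,1.9) {$\alpha_2$};
\node[above] at (0.5,5.3) {$\alpha_3$};
\node[left] at (-1.5,3.1) {$d_1$};
\node[right] at (2.5,3.1) {$d_2$};
\node[right] at (2.5,4) {$y=h$};
\node[right] at (2.5,5.3) {$y=\frac\pi2$};
\node at (0.3,3.1) {$\cH$};
\end{tikzpicture}
\caption{The hexagon $\cH$ in the strip (not to scale).}
\label{fig}
\end{figure}

The geodesic $\Gamma$ through $c$ crosses neither $\alpha_3$ nor the lines $x=x_j$, so its endpoints lie in $[x_1,x_2]$. After a horizontal translation they are $\pm a$, with $x_1\le-a<0<a\le x_2$. For every $s\in[x_1,x_2]$ we then have $a+|s|\le h$, and hence
\begin{equation}\label{eq:as}
\cosh a\cosh s\le\cosh h\le1+b .
\end{equation}
If $l_j>0$, $j\in\{1,2\}$, the geodesic through $\alpha_j$ has endpoints $x_j\pm r$. It does not cross the imaginary axis, since both are perpendicular to $\Gamma$, so $r\le|x_j|\le h$. If $l_j=0$, then $\alpha_j$ is the point $x_j=\pm a$. Thus $\alpha_1$, $c$ and $\alpha_2$ lie in $Q$.

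\medskip\noindent
\textit{A family of isometries.} For real $s$ put
\begin{equation}\label{eq:g}
\begin{aligned}
g_s(z)&=\sinh s+(\cosh a+\cosh s)\tanh\frac{z-s}2\\
      &=\sinh z+(\cosh a-\cosh z)\tanh\frac{z-s}2 .
\end{aligned}
\end{equation}
The two expressions agree because $\sinh z-\sinh s=(\cosh z+\cosh s)\tanh\frac{z-s}2$. The first shows that $g_s$ is an isometry $\Sigma\to\Hy$ which takes the line $x=s$ to the vertical line over $g_s(s)=\sinh s$. The second shows that $g_s(\pm a)=\pm\sinh a$ for all $s$. We normalize by the real affine map that sends $\sinh x_j$ to $x_j$ for $j=1,2$:
\[
f_s=x_1+\frac{g_s-\sinh x_1}{\mu},\qquad \mu=\frac{\sinh x_2-\sinh x_1}{h}.
\]
All the isometries $f_s$ take $\Gamma$ to one and the same half circle $\Gamma'$, which lies between the lines $x=x_1$ and $x=x_2$. Moreover, $f_{x_j}$ fixes the point $x_j$ and takes the line $x=x_j$ of $\Sigma$ to the line $x=x_j$ of $\Hy$.

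Hence $\alpha_j'=f_{x_j}(\alpha_j)$ is the common perpendicular of $\Gamma'$ and the line $x=x_j$, or their common ideal point, and it has length $l_j/2$. The two vertical lines, $\alpha_1'$, $\Gamma'$ and $\alpha_2'$ therefore bound a hexagon of $Y_{l_1,l_2,0}$, with the third cusp at $\infty$. Let $\cH'$ be its part in $\{y\le\frac\pi2\}$. The top side of $\cH'$ is a horocyclic arc of length $h/\frac\pi2=\epsilon^*/2$, so $\cH'$ is one half of $Y^{\epsilon^*}_{l_1,l_2}$.

\medskip\noindent
\textit{The mapping on $Q$.} We let the parameter $s$ pass from $x_1$ to $x_2$ as we move along $\Gamma$. The isometry $m(z)=\sinh\frac{a+z}2\big/\sinh\frac{a-z}2$ from $\Sigma$ to $\Hy$ takes $\Gamma$ to the imaginary axis. So $t=\log|m|$ is constant on each geodesic perpendicular to $\Gamma$. From $|\sinh\frac z2|^2=\frac12(\cosh x-\cos y)$ and $|\nabla t|=|m'/m|$ we get
\begin{equation}\label{eq:t}
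\tanh t=\frac{\sinh a\,\sinh x}{\cosh a\cosh x-\cos y},\qquad
|\nabla t|=\frac{\sinh a}{|\cosh z-\cosh a|}.
\end{equation}
For $z\in Q$ define
\[
\sigma(z)=\text{the point of $[x_1,x_2]$ nearest to }\ \frac{2b\,t(z)}{\sinh a}.
\]
Since $t\to\pm\infty$ at $\pm a$, the function $\sigma$ is constant near these two points, and it is Lipschitz on $Q$.

On the side $x=x_j$ of $Q$, the denominator in the first formula of \eqref{eq:t} is at most $(1+b)-(1-b)=2b$, by \eqref{eq:as}. There $t$ has the sign of $x_j$ and $2b|t|/\sinh a\ge\sinh|x_j|\ge|x_j|$, so $\sigma=x_j$. The arc $\alpha_j$ has an endpoint on this side and $t$ is constant along $\alpha_j$. Thus
\begin{equation}\label{eq:sides}
\sigma=x_j\quad\text{on $\alpha_j$ and on $Q\cap\{x=x_j\}$},\qquad j=1,2.
\end{equation}
Now set
\[
D(z)=f_{\sigma(z)}(z)-z,\qquad z\in Q .
\]
By \eqref{eq:sides}, $D$ vanishes at $x_1$ and $x_2$ and is purely imaginary on the vertical sides of $Q$. Section~\ref{sec:estimate} proves the following.

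\begin{lem}\label{lem:lip}
The function $D$ is Lipschitz on $Q$ with constant $k=\frac13\epsilon^2$.
\end{lem}

\noindent
\textit{The mapping on $R$.} Extend $D$ to $R$ by
\begin{equation}\label{eq:cutoff}
D(x+iy)=\frac{\frac\pi2-y}{\frac\pi2-h}\,D(x+ih),\qquad h\le y\le\tfrac\pi2,
\end{equation}
and put $\phi(z)=z+D(z)$. By the lemma, $|D|\le\sqrt2\,hk$ on $Q$. Above $Q$ we therefore have $|D_x|\le k$ and $|D_y|\le\sqrt2\,hk/(\frac\pi2-h)\le\frac13k$. As $R$ is convex, $D$ is Lipschitz on $R$ with constant $\frac43k=\frac49\epsilon^2<1$. It follows that $\phi$ is an orientation-preserving bi-Lipschitz embedding of $R$ into $\C$, with dilatation
\[
q_\phi\le\frac{1+\frac49\epsilon^2}{1-\frac49\epsilon^2}=1+\frac{8\epsilon^2}{9-4\epsilon^2}\le1+\epsilon^2 .
\]
Both hyperbolic metrics are conformal to the Euclidean one, so this is also the hyperbolic dilatation.

It remains to look at the sides of $\cH$. On $\alpha_1$ and $\alpha_2$ the map $\phi$ is the isometry $f_{x_j}:\alpha_j\to\alpha_j'$, and on $\alpha_3$ it is the identity. It maps $c$ into $\Gamma'$ because every $f_s$ does. It maps $d_j$ into the line $x=x_j$ because $D$ is purely imaginary there. Being continuous and injective, $\phi$ thus takes each side of $\cH$ onto the corresponding side of $\cH'$. By the Jordan curve theorem and invariance of domain, $\phi(\cH)=\cH'$.

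Doubling across $d_1$, $c$, $d_2$ gives a homeomorphism $Y_{l_1,l_2,\epsilon}\to Y^{\epsilon^*}_{l_1,l_2}$. It is locally bi-Lipschitz, hence quasiconformal with the same dilatation. It preserves the orientation and the seams and has constant speed on each boundary curve, so it is boundary coherent. \qed

\section{The estimate}\label{sec:estimate}

\begin{proof}[Proof of Lemma \ref{lem:lip}]
Differentiate the first expression in \eqref{eq:g} with respect to $z$ and the second with respect to $s$. With
\[
M=1+\cosh(z-\sigma),\qquad N=\cosh a+\cosh\sigma,
\]
we obtain, almost everywhere on $Q$,
\begin{equation}\label{eq:dD}
M\,dD=\Big(\frac N\mu-M\Big)\,dz+\frac{\cosh z-\cosh a}{\mu}\,d\sigma .
\end{equation}
We bound the terms in turn.
\begin{enumerate}[(a)]
\item Both $z$ and $\sigma$ lie in the square $Q$, so $|z-\sigma|^2\le2h^2$. By \eqref{eq:cosh}, $|M-2|\le2b$.
\item By \eqref{eq:as}, $2\le N\le1+\cosh a\cosh\sigma\le2+b$. Since $x_1<0<x_2$, we also have $1\le\mu\le\frac{\sinh h}{h}\le\frac{1+\cosh h}2\le1+\frac b2$. Hence $|N/\mu-2|\le b$.
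\item By \eqref{eq:t} and the definition of $\sigma$, $|\cosh z-\cosh a|\,|\nabla\sigma|\le2b$.
\end{enumerate}
The operator norm of $dD$ is therefore at most
\[
\frac{b+2b+2b}{2-2b}=\frac{2.55\,h^2}{2-1.02\,h^2}\le\frac43h^2=\frac13\epsilon^2 .
\]
Since $D$ is Lipschitz and $Q$ is convex, the lemma follows.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The applications also use the behavior of the mapping on the \textit{reduced collars} of \cite{bmms1}. For $l_j>0$ the reduced collar $\hC_j$ consists of the points at distance less than $\log(2/l_j)$ from $\gamma_j$; it is empty if $l_j\ge2$. For $l_j=0$ it is the part of the cusp beyond the horocycle of length $1$. The complement of the three reduced collars is denoted by $\hat Y_{l_1,l_2,l_3}$.

We recall the collar lemma (\cite{bu}, Chapter 4). The neighborhoods of the $\gamma_j$ of width $\arcsinh(1/\sinh\frac{l_j}2)$, replaced at cusps by the regions beyond the horocycles of length $2$, are embedded and pairwise disjoint. This width exceeds $\log(4/l_j)$, so these collars contain the reduced ones.

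\begin{lem}\label{lem:collar}
For $j=1,2$ the set $\hC_j\cap\cH$ lies in $Q$, and $\sigma=x_j$ on it. Hence $\phi$ maps $\hC_j$ isometrically onto the corresponding reduced collar.
\end{lem}

\begin{proof}
A point of $\cH$ at height $y$ has distance $\arcsinh(\cot y)$ from $\alpha_3$. Since $\tan h>\sinh h$, the points with $y\ge h$ belong to the collar of $\gamma_3$, and so not to $\hC_j$.

By symmetry let $j=2$. We have $2x_2\sinh a\le\cosh(x_2+a)-1\le b$, so $\sigma=x_2$ wherever $t\ge\frac14$. It suffices to show that $t>\log2$ on $\hC_2\cap\cH$.

Suppose $l_2>0$, and let $t_2$ be the value of $t$ on $\alpha_2$. The imaginary axis cuts a right-angled pentagon from $\cH$ in which adjacent sides of lengths $t_2$ and $l_2/2$ are opposite a side of length $x_2$. The pentagon formula (\cite{bu}, Chapter 2) gives $\sinh t_2\sinh\frac{l_2}2=\cosh x_2>1$, so $t_2>\log(4/l_2)$. The claim follows because $t$ is $1$-Lipschitz for the hyperbolic metric.

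If $l_2=0$, then $x_2=a$, and $m$ takes $c$ and $d_2$ into the vertical lines over $0$ and $-\cosh a$. Hence $|m|\ge\im m>2\cosh a>2$ on $\hC_2\cap\cH$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
As in \cite{bmms1}, apply Theorem~\ref{thm:main} first to $\gamma_3$ and then to the geodesic $\gamma_2$ of $Y_{l_1,\epsilon_2,0}$. By Lemma~\ref{lem:collar} the second mapping is an isometry on $\hC_3$, which contains the horocycle of length $\frac2\pi\epsilon_3<1$. So the composition has the required image and is boundary coherent.
\end{proof}

Finally we recover the properties listed in Theorem 5.1 of \cite{bmms1}, where the bound in (iii) is $1+\frac52\epsilon^2$. A mapping has \textit{length distortion} at most $K$ if it multiplies the hyperbolic lengths of tangent vectors by factors in $[1/K,K]$.

\begin{thm}\label{thm:refined}
Under the hypotheses of Theorem~\ref{thm:main} there is a homeomorphism $\hat\phi:Y_{l_1,l_2,\epsilon}\to Y^{\epsilon^*}_{l_1,l_2}$ such that
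\begin{enumerate}[$(i)$]
\item $\hat\phi$ is boundary coherent and quasiconformal with dilatation at most $1+2\epsilon^2$;
\item $\hat\phi$ maps $\hat Y_{l_1,l_2,\epsilon}$ onto $\hat Y_{l_1,l_2,0}$;
\item on $\hat Y_{l_1,l_2,\epsilon}$ it is boundary coherent with length distortion at most $1+2\epsilon^2$;
\item on $\hC_1$ and $\hC_2$ it is an isometry.
\end{enumerate}
\end{thm}

\begin{proof}
The boundary of $\hC_3$ is at height $y_1=2\arctan h$ in $\cH$ and at height $2h$ in $\cH'$. The difference $\delta=2h-y_1$ satisfies $0\le\delta\le\frac23h^3=\frac12hk\le\frac1{24}h$. In place of \eqref{eq:cutoff} we use the extension $\hat D$ of $D|_Q$ that equals $i\delta$ on $y=y_1$, vanishes on $y=\frac\pi2$, and is affine in $y$ on $[h,y_1]$ and on $[y_1,\frac\pi2]$. Then $|\hat D_x|\le k$ and
\[
|\hat D_y|\le\max\Big\{k,\ \frac{\sqrt2\,hk+\delta}{h-\delta},\ \frac{\delta}{\frac\pi2-y_1}\Big\}\le\frac{24}{23}\Big(\sqrt2+\frac12\Big)k\le2k .
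\]
So $\hat D$ is Lipschitz with constant $\sqrt5\,k\le\frac34\epsilon^2$. The argument of Section~\ref{sec:proof} applies to $\hat\phi(z)=z+\hat D(z)$ and gives (i), with dilatation at most $1+6\epsilon^2/(4-3\epsilon^2)\le1+2\epsilon^2$. Lemma~\ref{lem:collar} gives (iv). As $\hat\phi$ translates the segment at height $y_1$ onto the segment at height $2h$, we also get (ii) and the coherence in (iii).

The hyperbolic stretch factor of $\hat\phi$ is the Euclidean one times $\sin y/\im\hat\phi$. Since $\hat D$ is real on the real axis, $|\im\hat\phi-y|\le2ky=\frac23\epsilon^2y$. For $y\le y_1\le\epsilon$ we also have $1-\frac16\epsilon^2\le\frac{\sin y}y\le1$. The length distortion is thus at most the larger of
\[
\frac{1+\frac34\epsilon^2}{1-\frac23\epsilon^2}\qquad\text{and}\qquad
\frac{1+\frac23\epsilon^2}{(1-\frac34\epsilon^2)(1-\frac16\epsilon^2)} .
\]
Both are convex functions of $\epsilon^2$ with value $1$ at $0$. Their values at $\epsilon^2=\frac14$ are $\frac{57}{40}$ and $\frac{448}{299}$, which are less than $\frac32$. Hence both are at most $1+2\epsilon^2$.
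\end{proof}

\begin{thebibliography}{9}

\bibitem{bi} C.~J. Bishop, \textit{Quasiconformal mappings of Y-pieces}, Rev. Mat. Iberoamericana \textbf{18} (2002), 627--652.

\bibitem{bu} P. Buser, \textit{Geometry and Spectra of Compact Riemann Surfaces}, Progress in Mathematics 106, Birkh\"auser, Boston, 1992.

\bibitem{bmms1} P. Buser, E. Makover, B. Muetzel and R. Silhol, \textit{Quasiconformal embeddings of Y-pieces}, Comput. Methods Funct. Theory \textbf{14} (2014), 431--452; arXiv:1311.0687.

\bibitem{bmms2} P. Buser, E. Makover, B. Muetzel and R. Silhol, \textit{Energy distribution of harmonic 1-forms and Jacobians of Riemann surfaces with a short closed geodesic}, arXiv:1810.05259.

\bibitem{cc} B. Colbois and G. Courtois, \textit{Les valeurs propres inf\'erieures \`a $1/4$ des surfaces de Riemann de petit rayon d'injectivit\'e}, Comment. Math. Helv. \textbf{64} (1989), 349--362.

\bibitem{ht} W. Hide and J. Thomas, \textit{Small eigenvalues of hyperbolic surfaces with many cusps}, arXiv:2410.06093.

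\bibitem{jlp} M. Jiang, L. Liu and H. Pan, \textit{Almost isometries between Teichm\"uller spaces}, arXiv:1703.02687.

\end{thebibliography}

\end{document}
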